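# A short proof of cutoff for random walk on preferential attachment graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sly and Yang proved that simple random walk on the preferential attachment graph with $m\ge2$ and $\delta\ge0$ has worst-case cutoff at the entropic time, with window $O(\sqrt{\log n})$. We give a short, self-contained proof. It uses no Pólya urn, no regeneration estimates, no graph–tree coupling on the mixing-time scale, and no analysis of excursions from hubs. It works for every $\delta>-m$, so it also covers the range $-m<\delta<0$ that they left open.

## 1. Introduction

Fix an integer $m\ge2$ and a real number $\delta>-m$, and put
$$a=m+\delta,\qquad b=2m+\delta,\qquad \beta=m/b\in(0,1).$$
The graph $G_2$ consists of vertices $1,2$ joined by $m$ parallel edges. Each new vertex $k\ge3$ has $m$ *slots*. One at a time, each slot is joined to a vertex $v<k$, chosen with probability proportional to its current *weight* $\deg v+\delta$.

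Let $G_n$ be the resulting multigraph on $[n]$. Let $P$ be the kernel of simple random walk on it, $\pi(v)=\deg v/(2m(n-1))$, and
$$t_{\rm mix}(\varepsilon)=\min\{t:\max_x\|P^t(x,\cdot)-\pi\|_{\rm TV}\le\varepsilon\}.$$

The local limit of $G_n$ is the *Pólya-point tree* $\mathcal T$ [5, 9]. Its root $\rho$ has a uniform birth time in $[0,1]$. A vertex born at time $x$ has two independent families of children.

- It has $m$ *left* children, or $m-1$ if it is itself a right child. Their birth times are independent copies of $xV^{1/(1-\beta)}$, with $V$ uniform on $[0,1]$.
- Its *right* children are born at the points of a Poisson process on $[x,1]$ with intensity $\Gamma\beta x^{-\beta}y^{\beta-1}dy$. Here $\Gamma$ is a fresh $\mathrm{Gamma}(a+1,1)$ variable if the vertex is a left child, and $\mathrm{Gamma}(a,1)$ otherwise.

The walk on $\mathcal T$ from $\rho$ escapes along a ray $\xi$. Write $H(v)$ for the probability, given $\mathcal T$, that $v\in\xi$. The speed and the entropy per level of harmonic measure are
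$$\nu=\lim_{t\to\infty}\frac{\operatorname{dist}(\rho,X_t)}t,\qquad d=\lim_{k\to\infty}\frac{-\log H(\xi_k)}k.\tag{1}$$

**Theorem.** *Let $m\ge2$ and $\delta>-m$. The limits (1) exist almost surely and are constants, with $\nu=1-1/m$ and $0<d<\infty$. For every $\varepsilon\in(0,1)$ there is $C_\varepsilon$ such that, with probability tending to one,*
$$\Big|t_{\rm mix}(\varepsilon)-\frac{\log n}{\nu d}\Big|\le C_\varepsilon\sqrt{\log n}.$$

### Previous results

For $\delta\ge0$, this cutoff is the main theorem of Sly and Yang [16]. Theirs is the only earlier proof we know.

Cutoff was proved before for random regular graphs [13], for sparse random graphs from a typical start [4], and for light-tailed configuration models from the worst start [3]. It is also known for bounded-degree graphs with an added random matching and for generalizations of that model [10, 8]. These results do not cover preferential attachment.

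### What is new

Besides extending the range of $\delta$, we replace the three long parts of [16].

| Task | In [16] | Here |
|---|---|---|
| Concentration of entropy | Regeneration structure on $\mathcal T$ (§3) | The spectral gap of $G_n$ implies it (Lemma 4) |
| Passing from tree to graph | Adaptive coupling of $n^{1-o(1)}$ vertices, with urn posteriors (§4) | A moment bound in the cycle space (Lemma 9); $\mathcal T$ only identifies the constants (Lemmas 5–7) |
| Worst starting point | Stopped neighbourhoods, three kinds of terminals, sampling at hubs (§5) | The edges across one cut form a uniform matching (Lemmas 10–11) |

Several ingredients are borrowed.

- Uniformity of preferential attachment given its degrees was observed in [12].
- The link between hitting probabilities and entropy goes back to [14, 6].
- Bounding quenched probabilities through many annealed walks comes from [7].
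- Restarting at a fresh matching edge is as in [10], and finishing with the spectral gap is as in [4, 16].
- Lemma 2 shortens arguments from [15, 2, 16].
- Lemma 5 is a quantitative density comparison in the spirit of [9].
- The value of $\nu$ is an instance of the speed formula for unimodular trees [1].

The proof quotes only textbook results: Cheeger's inequality, Azuma's inequality, Chernoff's bound (also for sampling without replacement [11]), and Kingman's subadditive ergodic theorem.

### Conventions

Positive constants $c,C$ depend only on $m,\delta$. We take $n$ large, and "whp" means with probability tending to one. We write $P_x,P_\pi,E_\pi$ for the walk on a fixed graph, while $\mathbb P,\mathbb E$ also average over the graph. The *trace* of a path is the subgraph formed by its edges. Set
$$s=\lceil\sqrt{\log n}\,\rceil,\qquad r=\lceil(\log n)^{1/10}\rceil,\qquad \Delta=(4/3)^{r/2},\qquad K=e^{r^4}.$$
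Each of $\log n,\ \Delta,\ e^{r^2},\ e^{r^3},\ K,\ e^s,\ n$ eventually exceeds every fixed power of the one before it.

A vertex is *big* if its degree exceeds $\Delta^2$. A vertex $v\in[n]$ is *ordinary* if $\deg v\le\Delta$ and $n/K\le v\le n-n/K$.

## 2. Three facts about the graph

### Degrees

A vertex that has received $j$ slots has degree $m+j$ and weight $a+j$, so degree and weight are comparable. The total weight $T_\tau$ offered to a slot $\tau$ of vertex $k$ is deterministic and positive, with $b(k-3)\le T_\tau\le bk$. Hence
$$\sum_{\text{slots }\tau\text{ of }v+1,\dots,n}\frac1{T_\tau}=\beta\log\frac nv+O(1/v).\tag{2}$$
If $v$ has weight $w$, a later slot $\tau$ multiplies the expectation of $w(w+1)$ by $1+2/T_\tau$. So $\mathbb E(\deg v)^2\le C(n/v)^{2\beta}$. Fix $\kappa\in(0,1)$ with $(1+\kappa)\beta<1$. Then
$$\mathbb E\sum_v(\deg v)^{1+\kappa}\le Cn,\qquad\text{and so}\qquad \mathbb E\,\pi(\text{not ordinary})\le C\Delta^{-\kappa}.\tag{3}$$

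### Cuts

View each edge as a pair of *stubs* (half-edges). The first $m$ stubs at $v$ belong to its own slots, or to the initial edges if $v\le2$. Assign its other $\operatorname{in}(v)$ stubs to its incoming edges in uniformly random order. The walk selects a uniform stub at its current vertex and moves to the owner of the partner stub.

Write $(a)_j=a(a+1)\cdots(a+j-1)$. An outcome of the attachment process has probability $\prod_v(a)_{\operatorname{in}(v)}/\prod_\tau T_\tau$, which depends only on its degrees. So, given the degrees, all pairings that match each slot to an incoming stub of an older vertex are equally likely. In particular:

**(M)** *Let $2\le j<n$. Given the degrees and all pairs that do not cross the cut between $[j]$ and its complement, the crossing pairs form a uniform bijection between the remaining stubs on the two sides.*

The number $N_j$ of crossing pairs is determined by the degrees.

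**Lemma 1.** *Whp the degree sequence has the following property, for all $x\in[n]$ and $k\ge0$. Run at most $s$ independent walks of length at most $\log^2n$ from $x$. Conditionally on the degrees, the probability that they visit only ordinary vertices and that the union of their traces has at least $k$ independent cycles is at most $(2^s/n)^k$.*

*Proof.* Each slot of a vertex above $n-n/K$ is joined to a vertex at most $n/K$ with conditional probability at least $c/K$. So whp $N_j\ge n/K^3$ for all $j\in[n/K,\,n-n/K]$. Fix such degrees.

Run the walks in turn, revealing partners only when needed, and stop on reaching a vertex that is not ordinary. The number of independent cycles is the number of steps that reveal a new edge to an already visited vertex.

The visited vertices carry at most $K$ stubs. By (M), applied to a cut between the two owners, each is the partner of the selected unrevealed stub with conditional probability at most $2K^3/n$. There are at most $s\log^2n$ steps. So the probability in question is at most $(2K^4s\log^2n/n)^k\le(2^s/n)^k$. ∎

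### The spectral gap

**Lemma 2.** *There is a constant $\lambda\in(0,1)$ such that whp all nontrivial eigenvalues of $P$ lie in $[-\lambda,\lambda]$.*

*Proof.* *Expansion.* Fix a small $\eta>0$. We show that whp $|\partial S|\ge\eta|S|$ whenever $k=|S|\le n/2$, where $\partial S$ is the edge boundary. By connectivity we may assume $\eta k\ge1$. Put $L=\lfloor\eta k\rfloor+3\le4\eta k$.

Let $i_v$ be the rank of $v$ within its own side, $S$ or $S^c$. While there are at most $L-3$ boundary edges, that side offers weight at most $b(i_v+L-3)$ to a slot of $v$, out of at least $b(v-3)$. So the slot stays on its side with probability at most $p_v:=(i_v+L)/v$. We have $p_v\ge L/n$, $p_1,p_2\ge1$, and
$$\prod_{v=1}^np_v=\frac{(k+L)!\,(n-k+L)!}{(L!)^2\,n!}\le\binom{2n}L^2\binom nk^{-1}.$$
There are at most $(emn/L)^L$ choices for the set of boundary slots. Therefore
$$\mathbb P(|\partial S|\le\eta k)\le\Big(\frac{emn}L\Big)^L\Big(\frac nL\Big)^L\prod_vp_v^m\le\Big(\frac{emn}L\Big)^{(2m+2)L}\binom nk^{-m}\le\Big(\frac nk\Big)^{k/2}\binom nk^{-2},$$
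where the last step holds for small $\eta$ because $n/k\ge2$. A union bound over $S$ gives $\sum_{1\le k\le n/2}(k/n)^{k/2}=o(1)$.

The total degree of $S$ is at most $2m|S|+|\partial S|$, so whp the conductance is at least $c$. By Cheeger's inequality, the second eigenvalue is at most $1-c$.

*Colourings.* Next, whp every two-colouring has more than $\eta n$ monochromatic edges. The first edges of the vertices $2,\dots,n$ form a spanning tree. So a colouring is determined, up to a swap of colours, by the set $B$ of vertices whose first edge is monochromatic.

Fix $B$, and colour the graph as it grows. Suppose $v>n/2$ and at most $\eta n$ edges are monochromatic so far. Then each colour has total degree at least $n/2$ in $G_{v-1}$. Hence the second edge of $v$ is monochromatic with conditional probability at least $c$, where $c$ does not depend on $\eta$. For small $\eta$, the colouring therefore ends with at most $\eta n$ monochromatic edges with probability at most $e^{-cn}$. This beats the at most $(e/\eta)^{\eta n}$ choices of $B$ with $|B|\le\eta n$.

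*The least eigenvalue.* Let $Pf=-(1-\zeta)f$ with $\|f\|=1$ in $L^2(\pi)$. Then $\langle|f|,P|f|\rangle\ge1-\zeta$, so $\operatorname{Var}_\pi|f|\le C\zeta$ by the first part. Let $g=\pm1$ be the sign of $f$. Then $\|f-g\|^2=2(1-\pi|f|)\le C\zeta$, and so $\langle g,Pg\rangle\le-1+C\sqrt\zeta$. The second part gives $\langle g,Pg\rangle\ge-1+2\eta/m$. Hence $\zeta\ge c$. ∎

On this event, the spectral theorem gives
$$\frac{P^j(x,y)}{\deg y}\le\lambda^j+\frac1n\qquad\text{for all }x,y,j.\tag{4}$$
The left side is the probability that step $j+1$ selects a given stub at $y$.

## 3. Concentration on the universal cover

Both $\mathcal T$ and the universal cover of $G_n$ are trees with minimum degree at least $2$ and with no two adjacent vertices of degree $2$. On such a tree, let $F(x,y)$ be the probability that the walk from $x$ ever hits $y$.

For a directed edge $e=(u,v)$, write $F(e)=F(u,v)$ and $\bar e=(v,u)$. By the strong Markov property, $F(x,y)$ is the product of $F(e)$ along the geodesic from $x$ to $y$.

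**Lemma 3.** *On any such tree:*

(a) *$1/\deg u\le F(u,v)\le\min(3/4,\,4/\deg u)$ for adjacent $u,v$.*

(b) *The walk is at its starting point at some time $\ge k$ with probability at most $Ce^{-ck}$.*

(c) *The escape ray $\xi$ from $x$ satisfies $F(x,y)/4\le P_x(y\in\xi)\le F(x,y)$.*

*Proof.* (a) Let $F_k(u,v)$ be the probability of hitting $v$ before reaching distance $k$ from $v$. Then $F_1=0$, $F_k\uparrow F$, and
$$\frac1{F_{k+1}(u,v)}=1+\sum_{w\sim u,\ w\ne v}\big(1-F_k(w,u)\big).$$
By induction, $F_k(u,v)\le2/3$ if $\deg u\ge3$, and $F_k(u,v)\le3/4$ if $\deg u=2$. The recursion then gives the other bounds.

(b) The distance from the start has nonnegative drift everywhere. Its drift is at least $1/3$ at one of any two consecutive steps. Apply Azuma's inequality.

(c) The walk visits every vertex of $\xi$. After hitting $y\neq x$, it stays in the subtree of $y$ forever with probability at least $1/4$. ∎

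Let $\theta(e)$ be the probability that the ray from the tail of $e$ begins with $e$. Then $\theta(e)=F(e)(1-\theta(\bar e))$. Combining this identity with the one for $\bar e$ gives
$$\sigma(e):=(1-F(e))(1-\theta(\bar e))=1-\theta(e)-\theta(\bar e)=\frac{(1-F(e))(1-F(\bar e))}{1-F(e)F(\bar e)}.\tag{5}$$

For directed edges of $G_n$, define $F,\theta,\sigma$ by lifting to the universal cover. Let $\operatorname{av}$ denote the average over these edges.

**Lemma 4.** *Suppose $G_n$ has the gap of Lemma 2, and let $\ell\ge0$ be a function on its directed edges. Let $\tilde X$ be the lifted walk, and let $L_t$ be the sum of $\ell$ along the geodesic from $\tilde X_0$ to $\tilde X_t$. Then*
$$E_\pi\big|L_t-t\operatorname{av}(\sigma\ell)\big|\le C\sqrt{t\operatorname{av}(\ell^2)}.$$

*Proof.* Extend the stationary walk to all integer times, and let $e_i=(\tilde X_{i-1},\tilde X_i)$. Given $e_i$, the future and the reversed past are independent simple random walks.

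For $j<i\le k$, let $I_i(j,k)$ be the indicator that $\tilde X_j,\dots,\tilde X_{i-1}$ avoid $\tilde X_i$ and that $\tilde X_k$ lies on the same side of $e_i$ as $\tilde X_i$. Counting each edge of the geodesic at its first crossing,
$$L_t=\sum_{i=1}^t\ell(e_i)I_i(0,t).$$
Put $I_i=I_i(-\infty,\infty)$ and $Y_i=\ell(e_i)I_i$. By (5), $E_\pi Y_i=\operatorname{av}(\sigma\ell)$.

If $I_i\ne I_i(j,k)$, the walk is at $\tilde X_{i-1}$ at some time $\le j$, or at $\tilde X_i$ at some time $\ge k$. So by Lemma 3(b),
$$P_\pi\big(I_i\ne I_i(j,k)\mid e_i\big)\le Ce^{-c(i-j)}+Ce^{-c(k-i)}.$$
This has two consequences. First, $E_\pi|L_t-\sum_{i=1}^tY_i|\le C\operatorname{av}(\ell)$. Second, $Y_i$ is within $Ce^{-ck}\operatorname{av}(\ell^2)^{1/2}$ in $L^2$ of $\ell(e_i)I_i(i-k,i+k)$, which is a function of the walk on $G_n$ during $[i-k,i+k]$.

By the Markov property and the gap, functions of two time intervals at distance $j$ have correlation at most $\lambda^j$ in absolute value. Taking $k=\lfloor i/3\rfloor$ gives $|\operatorname{Cov}(Y_0,Y_i)|\le Ce^{-ci}\operatorname{av}(\ell^2)$. Hence $\operatorname{Var}\sum_{i=1}^tY_i\le Ct\operatorname{av}(\ell^2)$. ∎

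We mainly use $\ell=-\log F$, for which $L_t$ is the *Green distance*
$$D_t=-\log F(\tilde X_0,\tilde X_t).$$

## 4. Identifying the constant

We first make $F$ local. For $e=(u,v)$, let $F_*(e)$ be the probability that the walk on the tree from $u$ hits $v$ without first visiting a big vertex or a vertex at distance $r$ from $v$. From either kind of vertex, the walk hits $v$ with probability at most $4/\Delta^2$, by Lemma 3(a). So $\hat F:=F_*+4/\Delta^2$ satisfies
$$F\le\hat F\le F+4/\Delta^2.\tag{6}$$

Orient edges from the younger to the older end. In $\mathcal T$, give a vertex born at time $x$ the label $\lceil nx\rceil$, and number its $m$ outgoing edges in uniformly random order. These numbers play the role of slots.

For a vertex $o$ of $G_n$ or $\mathcal T$, let $U(o)$ be the set of vertices reached from $o$ by a path of length at most $r$ on which only the last vertex may be big. The *record* of $o$ consists of $o$, the set $U(o)$, and all edges pointing into $U(o)$, with their labelled endpoints and slot numbers. If $o$ is not big and its record is a tree, the record determines $\hat F(e)$ and $\hat F(\bar e)$ for every edge $e$ at $o$.

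**Lemma 5.** *The records of two independent uniform vertices of $G_n$ can be coupled with those of the roots of two independent copies of $\mathcal T$, so that they agree with probability $1-O(e^{-r^2})$.*

*Proof.* Call a pair of records from the trees *tame* if it has at most $K$ vertices and its labels are distinct and exceed $n/K$. Let $U$ be the union of the two sets $U(o)$, so that $|U|\le2\Delta^{2r+2}\le e^{r^2}$.

*The pair is usually tame.* Generate it breadth first. Each left child in it belongs to $U$ and uses a fresh uniform variable $V$. With probability at least $1-e^{-r^2}$, all these variables exceed $e^{-2r^2}$. All birth times then exceed $\alpha=e^{-Cr^3}$.

On $[\alpha,1]$, the children of a vertex born after $\alpha$ have one-point and two-point intensities at most $C/\alpha$ and $C/\alpha^2$. Stop if a birth time falls below $\alpha$ or the size exceeds $K$. The expected size is then at most $Ce^{r^2}/\alpha$, and a label is repeated with probability $O(K^2/n)$. So the pair is tame with probability $1-O(e^{-r^2})$.

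It now suffices to show that each tame value $\mathfrak f$, with $|\mathfrak f|$ vertices, has probability
$$\big(1+O(K^3/n)\big)\;n^{-|\mathfrak f|}\prod_{v\in U}(a)_{\operatorname{in}(v)}\,x_v^{\beta a}\prod_{u\to v\text{ in }\mathfrak f}\frac{x_u^{\beta-1}}b,\qquad x_v=\frac vn,\tag{7}$$
in both models. Below we omit factors $1+O(K^3/n)$.

*In the graph.* The two roots are correct with probability $n^{-2}$. We also need the slots joined to $U$ to be exactly those listed in $\mathfrak f$, with the listed targets. The listed slots contribute
$$\prod_{v\in U}(a)_{\operatorname{in}(v)}\prod_{u\to v}(bnx_u)^{-1}.$$
Every other slot $\tau$ contributes $1-w_\tau/T_\tau$, where $w_\tau=O(K)$ is the weight that $U$ offers to it. This weight is zero up to vertex $n/K$. It rises by $a$ after the arrival of each $v\in U$, and by $1$ after each listed slot. By (2), these factors multiply to $\prod_{v\in U}x_v^{\beta a}\prod_{u\to v}x_u^\beta$. Since $\mathfrak f$ has $|\mathfrak f|-2$ edges, this gives (7).

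*In the trees.* Take a vertex of $U$ born at time $x$, whose variable $\Gamma$ has shape $a'$. The density for its right children to be born exactly at $y_1,\dots,y_k$, with prescribed slot numbers, is
$$\mathbb E\big[\Gamma^ke^{-\Gamma(x^{-\beta}-1)}\big]\prod_i\frac{\beta x^{-\beta}y_i^{\beta-1}}m=(a')_k\,x^{\beta a'}\prod_i\frac{y_i^{\beta-1}}b.$$
A left child $v$ of $u$ has density $ax_v^{-\beta}\cdot x_u^{\beta-1}/b$. For such a child $a'=a+1$, and
$$ax_v^{-\beta}\,(a+1)_k\,x_v^{\beta(a+1)}=(a)_{k+1}\,x_v^{\beta a}.$$
Multiplying these densities, and integrating each birth time over its interval of length $1/n$, gives (7). ∎

Put $f(v)=\sum_e\sigma(e)\log(1/F(e))$, where $e$ runs over all $\deg v$ edges at $v$, directed away from $v$. Define
$$h=\frac{\mathbb Ef(\rho)}{2m},\qquad h_n=\frac{\sum_{v\in[n]}f(v)}{2m(n-1)}=\operatorname{av}\big(\sigma\log(1/F)\big).$$
By Lemma 3(a), $0<f\le\deg\cdot\log\deg$. By (3), Lemma 5 and Fatou's lemma, $\mathbb E(\deg\rho)^{1+\kappa}<\infty$. So $0<h<\infty$.

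**Lemma 6.** *Whp, $E_\pi|D_t-ht|\le Cs$ for all $t\le2h^{-1}\log n$.*

*Proof.* If $\deg v\le\Delta$, define $\hat f(v)$ like $f(v)$, using the last expression in (5) and replacing $F$ by $\hat F$. Otherwise put $\hat f(v)=0$. Then $0\le\hat f\le\Delta^2$.

The function $\frac{(1-x)(1-y)}{1-xy}\log\frac1x$ is $C\Delta$-Lipschitz on $[1/\Delta,4/5]\times[0,4/5]$. So (6) gives $|f(v)-\hat f(v)|\le C\deg v/\Delta$ when $\deg v\le\Delta$. With the moment bounds, this yields $\mathbb E|f-\hat f|\le C\Delta^{-\kappa/2}$, both at $\rho$ and at a uniform vertex of $G_n$.

Expanding the square and applying Lemma 5,
$$\mathbb E\Big(\frac1n\sum_v\hat f(v)-\mathbb E\hat f(\rho)\Big)^2\le C\Delta^4e^{-r^2}.$$
Hence $\mathbb E|h_n-h|\le C\Delta^{-\kappa/2}$, and whp $|h_n-h|\le1/\log n$.

The same argument, applied to $\deg\cdot\log^2\deg$ truncated at degree $\Delta$, shows that whp $\operatorname{av}(\log^2F)\le\pi(\log^2\deg)\le C$. Now apply Lemma 4. ∎

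**Lemma 7.** *The limits (1) exist almost surely, $\nu=1-1/m$, and $\nu d=h$.*

*Proof.* Bias $\mathcal T$ by the degree of its root, which does not change null sets. By Lemma 5 and (3), the ball of any fixed radius around a $\pi$-distributed vertex of $G_n$ converges in law to that of the biased tree. Also $0\le F-F_k\le(3/4)^k$.

So the array $(-\log F(\tilde X_i,\tilde X_j))_{i\le j}$ for $G_n$ converges, in finite-dimensional distributions, to the corresponding array for $\mathcal T$. The latter is therefore stationary. By Lemma 4 and Fatou's lemma, it satisfies $\mathbb E|D_t-ht|\le C\sqrt t$. It is also nonnegative and subadditive. So $D_t/t$ converges almost surely by Kingman's theorem, and the limit is $h$.

The same argument applies to $\ell\equiv1$. Since $\theta$ sums to $1$ over the edges at each vertex, (5) gives $\operatorname{av}(\sigma)=1-n/(m(n-1))$. Thus $\nu=1-1/m$.

Finally, let $t$ be the hitting time of $\xi_k$. Then $k/t\to\nu$, and $-\log H(\xi_k)=D_t+O(1)$ by Lemma 3(c). So $d=h/\nu$. ∎

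*Remark (agreement with the notation of [16]).* There, $\nu$ and $d$ are written as $\mathbb ET/\mathbb ER$ and $\mathbb EQ/\mathbb ET$. The variables $R,T,Q$ are the increments of time, depth and $-\log H$ between regenerations. A regeneration is a step that is never reversed, from a newly visited vertex born before $1/2$ to a newly visited vertex born after $1/2$.

These ratios equal the limits (1), for the following reason. Lemma 5 keeps track of birth times, so the biased tree seen from the walk is stationary and reversible, and time extends to $\mathbb Z$. Condition on a regeneration at time $0$, an event of positive probability. By the branching property, the tree and walk ahead have the post-regeneration law of [16]. By Kac's lemma, the successive increments are stationary and $\mathbb ER<\infty$. Birkhoff's theorem and (1) then give $\mathbb ET=\nu\,\mathbb ER$ and $\mathbb EQ=d\,\mathbb ET$.

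## 5. The lower bound

Let $t=\lfloor h^{-1}\log n-\gamma s\rfloor$, with $\gamma$ a large constant. By Lemma 6, whp some $x$ satisfies $P_x(D_t\le\log n-s)\ge1-C/\gamma$.

Fix a lift $\tilde x$ of $x$. By Lemma 3(c), $F(\tilde x,\cdot)$ sums to at most $4$ over each sphere around $\tilde x$. So on the event $D_t\le\log n-s$, the position $X_t$ lies in a fixed set $A$ of at most $4(t+1)ne^{-s}$ vertices. By (3), whp
$$\pi(A)\le\Delta|A|/n+\pi(\text{not ordinary})=o(1).$$
Hence $\|P^t(x,\cdot)-\pi\|_{\rm TV}\ge1-C/\gamma-o(1)$. This proves the lower bound in the Theorem.

## 6. Good paths

From now on, fix a small $\varepsilon>0$ and let $t=\lceil h^{-1}\log n+\gamma s\rceil$, with $\gamma=\gamma(\varepsilon)$ large. A path of length $t$ in $G_n$ is *good* if:

1. all its vertices are ordinary;
2. its trace is a tree;
3. $\prod_e\hat F(e)\le1/n$, where $e$ runs over its *spine*, the simple path in the trace from its first vertex to its last.

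**Lemma 8.** *Whp, $P_\pi(X_{[0,t]}\text{ is not good})\le\varepsilon$.*

*Proof.* By (3) and Lemma 1, the probability that 1 or 2 fails has expectation $o(1)$. Suppose both hold. Then the spine lifts to the geodesic from $\tilde X_0$ to $\tilde X_t$. By (6) and Lemma 3(a),
$$\prod_e\hat F(e)\le(1+4/\Delta)^te^{-D_t}\le2e^{-D_t}.$$
By Lemma 6, whp $P_\pi(D_t<\log 2n)\le C/\gamma$. ∎

Let $Q(x,y)=P_x(X_{[0,t]}\text{ is good},\ X_t=y)$.

**Lemma 9.** *Whp, $Q(x,y)\le e^{4s}/n$ for all $x,y$.*

*Proof.* The probability that the walk from $x$ is good and has a prescribed spine is at most $1/n$. Indeed, the lifted walk must hit the end of the lifted spine, and $F\le\hat F$.

Now $\sum_yQ(x,y)^s$ is the probability that $s$ independent walks from $x$ are all good and end at the same vertex. A simple path from $x$ is determined by its edge set, so we regard the spines as vectors over $\mathbb F_2$. Let $k$ be the dimension of their affine span, and choose $k+1$ of the walks whose spines are affinely independent.

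The differences of these spines give $k$ independent elements of the cycle space of the union of the $k+1$ traces. Each of the other $s-1-k$ walks has one of at most $2^k$ spines. Therefore
$$\sum_yQ(x,y)^s\le\sum_{k=0}^{s-1}\binom s{k+1}\Big(\frac{2^s}n\Big)^{s-1-k}R_k(x),$$
where $R_k(x)$ is the probability, given the graph, that $k+1$ walks from $x$ visit only ordinary vertices and create at least $k$ independent cycles.

For degrees as in Lemma 1, the right side has conditional expectation at most $2^s(2^s/n)^{s-1}$. Sum over $x$ and apply Markov's inequality. Whp $\max_{x,y}Q(x,y)^s\le2^{s^2}n^{3-s}$, which suffices because $\log n\le s^2$. ∎

## 7. From stationarity to every starting point

It remains to show that from every vertex the walk soon begins a good path. Let $n'=\lceil(1-2^{-m-4})n\rceil$. Call a vertex *old* if it is at most $n'$, and *young* otherwise. A *cross edge* joins an old vertex to a young one.

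**Lemma 10.** *Whp there are at least $cn$ cross edges, and*
$$\max_xP_x(\text{no cross edge is used in the first }s\text{ steps})\le e^{-cs/r}=o(1).$$

*Proof.* For the second claim, it suffices by the Markov property to show that, from every $x$, a cross edge is used within $r+1$ steps with probability at least $c$.

*Young $x$.* Let $S$ be a component of size $k$ of the subgraph induced on the young vertices. All edges into $S$ come from $S$, so its weight never exceeds $bk$. At least $k-1$ of its $mk$ slots are joined to $S$. So the expected number of such components is at most
$$\binom{n-n'}k2^{mk}\Big(\frac{2k}n\Big)^{k-1}\le n2^{-k}.$$
Hence whp every such component has $O(\log n)$ edges. By (4), step $r+1$ uses an edge of the component of $x$ with probability $o(1)$.

*Old $x$.* Condition on $G'=G_{n'}$, with degrees $\deg'$ and kernel $P'$. Whp it satisfies (4), with $n'$ in place of $n$. Each later slot is joined to an old vertex $v$ with conditional probability at least $c\deg'(v)/n$.

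We may therefore generate $G_n$ so that each later slot, independently with probability $c$, *marks* a uniform stub of $G'$ and is joined to its owner. Whp at least $cn$ distinct stubs are marked, which proves the first claim. Given their number, the marked stubs form a uniform subset.

Give each stub at $v$ the mass $(P')^r(x,v)/\deg'(v)$. These masses sum to $1$, and each is at most $\lambda^r+1/n'=o(1/\log n)$. By Chernoff's bound, the total marked mass is at least $c$ with probability $1-o(1/n)$. So whp this holds for all old $x$.

Until it uses a cross edge, the walk on $G_n$ can be coupled to follow the walk on $G'$. At a vertex $v$ with $j$ marked stubs, it takes a cross edge with probability at least $j/(j+\deg'v)\ge j/(2\deg'v)$. So the probability of crossing within $r+1$ steps is at least half the marked mass. ∎

**Lemma 11.** *Let $k$ be a fixed integer with $(4/5)^k\le\varepsilon$. Whp, for every $x$,*
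$$Z_x:=P_x\big(X_{[i,i+t]}\text{ is good for no }i\le3ks\big)\le C\sqrt\varepsilon.$$

*Proof.* Let $\Omega$ be the event that the conclusions of Lemmas 2, 8 and 10 hold. Condition throughout on the degrees and on all pairs other than the cross edges. Whp the conditional probability of $\Omega^c$ is at most $\varepsilon$, and we assume this. By (M), what remains is a uniform bijection between two sets of at least $cn$ *cross stubs*. We reveal it by *queries*, each asking for the partner of one cross stub.

For a cross stub $y$, let $V_y$ be the set of vertices joined to its owner by a path of length less than $r$ containing no big vertex. The total degree of $V_y$ is at most $e^{r^2}$. To *test* whether a path is good, it suffices to query, by breadth-first search, those $y$ for which the path meets $V_y$. This takes at most $(t+1)e^{r^2}$ queries.

A *trial* from a cross stub $z$ runs the walk from the owner of $z$.

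- If the walk selects $z$ in its first $s$ steps, the trial stops at once with a *return*.
- Otherwise we run $t$ more steps and test them. The trial is a *success* if they form a good path and neither they nor the test query $z$. If not, it is a *failure*.

A trial is decided by fewer than $K$ queries, none of them at $z$.

*Step 1: a free trial.* Let $z$ be uniform on one of the two sides, independently of the bijection. Given the graph, the trial's walk is the continuation of a stationary walk conditioned on its first step crossing into that side. That event has probability at least $c$, so all probabilities are at most $C$ times their stationary values.

Suppose the graph is in $\Omega$. A return either reverses the first step in the universal cover, or creates a cycle in the trace of the first $s+1\le t$ steps. By Lemmas 3(a) and 8, it has probability at most $3/4+C\varepsilon$.

The last $t$ steps fail to be good with probability at most $C\varepsilon$. By (4), they select $z$ or meet $V_z$ with probability at most $K(\lambda^s+1/n)=o(1)$. Averaging over the bijection,
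$$\mathbb P(\text{return})\le3/4+C\varepsilon,\qquad\mathbb P(\text{failure})\le C\varepsilon.\tag{8}$$

*Step 2: a trial after earlier queries.* Suppose at most $K^2$ cross edges have been revealed, and let $z$ be the partner of a given unrevealed cross stub $y$. We claim that (8) still holds, conditionally on the revealed edges.

Let $\Sigma$ consist of $y$ and the revealed stubs. In this trial and in the free one, $z$ and each new answer are drawn uniformly from a pool of at least $cn$ stubs. The two pools differ only by stubs in $\Sigma\cup\{z\}$. So the trials can be coupled to agree, unless the free trial draws a stub of $\Sigma$, receives the answer $z$, or queries a stub of $\Sigma$.

The first two events have probability $O(K|\Sigma|/n)$. So does the third: the free walk has law at most $C\pi$ at each time, so any given stub is queried with probability $O(K/n)$. The total error is $O(K^3/n)$, which proves the claim.

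*Step 3: many walks.* Run $q=\lceil\log n\rceil$ independent walks from $x$, one after another, keeping all answers. Each walk performs up to $k$ *rounds*.

In a round, the walk moves until it selects an unrevealed cross stub. If this does not happen within $2s$ steps, we call the walk *late* and abandon it. Otherwise it crosses, and its next steps form a trial from the stub by which it arrived. A return starts the next round. A success ends the walk. A failure or a $k$-th return also ends it, and we then call it *unlucky*.

At most $qkK\le K^2$ edges are ever revealed. A successful walk begins a good path by time $3ks$.

A round is late only if its steps $s+1,\dots,2s$ use no cross edge, or use one revealed before the round. So, given the past and a graph in $\Omega$, Lemma 10 and (4) show that a walk is late with probability at most
$$k\big(e^{-cs/r}+2sK^2(\lambda^s+1/n)\big)\le\varepsilon.$$
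Given only the past, Step 2 shows that each trial returns with probability at most $4/5$ and fails with probability at most $C\varepsilon$. So a walk is unlucky with probability at most $(4/5)^k+5C\varepsilon\le C_1\varepsilon$, for a constant $C_1\ge1$.

If no walk succeeds, then at least half are late or at least half are unlucky. Bounding the two cases separately, by a union bound over subsets of the walks, gives
$$\mathbb E[Z_x^q\,\mathbf 1_\Omega]\le\mathbb P(\Omega,\text{ no walk succeeds})\le2\cdot2^q(C_1\varepsilon)^{q/2}.$$
Hence $\mathbb P(\Omega,\ Z_x>20\sqrt{C_1\varepsilon})\le2\cdot10^{-q}=o(1/n)$. A union bound over $x$ completes the proof. ∎

## 8. The upper bound

Assume the conclusions of Lemmas 2, 9 and 11, and fix any $x$. Let
$$\mu(y)=P_x\big(X_{t+3ks}=y,\ X_{[i,i+t]}\text{ is good for some }i\le3ks\big).$$
Then $\mu\le P^{t+3ks}(x,\cdot)$, and its total mass $|\mu|$ is at least $1-C\sqrt\varepsilon$. Since $\pi\ge1/(2n)$ and $\pi P=\pi$, Lemma 9 gives
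$$\mu(y)\le\sum_{i=0}^{3ks}(P^iQP^{3ks-i})(x,y)\le2(3ks+1)e^{4s}\pi(y)\le e^{5s}\pi(y).$$
Take $j=\lceil6s/\log(1/\lambda)\rceil$. By the spectral gap,
$$\big\|\mu P^j-|\mu|\pi\big\|_1\le\lambda^j\|\mu/\pi\|_{L^2(\pi)}\le e^{-s}.$$
Therefore, whp,
$$\max_x\|P^{t+3ks+j}(x,\cdot)-\pi\|_{\rm TV}\le C\sqrt\varepsilon+e^{-s}.$$
Here $t+3ks+j=h^{-1}\log n+O_\varepsilon(\sqrt{\log n})$, the constant $C$ does not depend on $\varepsilon$, and $\varepsilon$ is arbitrarily small. Together with Section 5 and Lemma 7, this proves the Theorem. ∎
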